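\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,natbib,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Revealing information to all or to none\\ in a social network of traders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{APV} show that a trader who must reveal an asset's return either to all of her neighbors or to none reveals it exactly on an intermediate interval. We show that all-or-none revelation is a consequence of equilibrium and need not be assumed. Let the trader choose her audience, with any pattern of observation of that choice, or let recipients relay the news in view of those already informed. Then, for every prior with a finite mean, an equilibrium exists and every equilibrium induces the same interval outcome. The network matters only through the set of traders that the news can reach. If expected profits are finite, partial evidence, cheap talk and mediation add no other equilibrium outcome. Four counterexamples mark the limits of the result.
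\end{abstract}

\section{Introduction}

What market prices reveal depends on what traders tell each other before they trade. A theory of such communication faces a practical difficulty, because the rules of the conversation are rarely known. A trader may call one colleague or many, may or may not say who else was called, may show part of her evidence, and may see the news passed on. Is there a prediction that holds under all of these rules?

We study this question in the model of \citet{APV}, henceforth APV, which builds on \citet{Kyle}. One trader learns the return of an asset and may reveal it before orders are placed. APV's main result (their Proposition 3) is that the equilibrium is unique and that revelation takes place on a bounded interval of returns. It assumes that the trader reveals the exact return to all of her out-neighbors or to none, that recipients cannot relay it, and that the prior has a density on the whole line and a positive mean.

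APV raise the questions of selective revelation and of relaying in their Section 3.3. For the first, they suggest that equilibria would be considerably more complex, with finitely many intervals of returns, each having its own audience size. For the second, they sketch a reduction to an auxiliary network whose links depend on equilibrium play. They prove neither existence nor uniqueness for these games.

We answer both questions. In either game an equilibrium exists, and \emph{every} equilibrium, pure or mixed, induces the same trades. These are the trades of an all-or-none rule whose audience is the whole set of traders that the news can reach. The collection of intervals therefore reduces to one. No refinement of off-path beliefs is used, and the prior is any distribution with a finite mean.

The uniqueness argument extends well beyond these two games. It uses only that the informed trader can secure her profit from silence and her profit from full revelation. These two options keep her rivals' average trade outside a certain interval, while the rivals' own optimality requires it to be, on average, inside. Only the endpoints satisfy both demands. Hence partial evidence, cheap talk and mediation also create no new equilibrium outcome, provided that expected profits are finite.

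Finally, we show that the unrestricted version of this statement is false. Uniqueness fails if the trader cannot address her whole audience at once, or if her identity is hidden. The characterization fails if relaying is hidden from other informed traders, or if the second-moment condition is replaced by any lower one.

\subsection*{Related Literature}

The closest work is APV. The trading model, the comparison of silence with full revelation, and the formulas for the revelation interval are theirs. Our Lemma \ref{lem:pair} extends their fixed-point argument to arbitrary priors. The main new steps are Lemmas \ref{lem:secure} and \ref{lem:core}, together with the construction of equilibria for the richer games.

The study of verifiable revelation starts with \citet{Grossman} and \citet{Milgrom}. Conditions for full revelation are given by \citet{OPS}, \citet{SW} and \citet{HKP}, and our off-path beliefs adapt the skeptical beliefs of that literature. \citet{GS} and \citet{BZ} study settings in which unraveling fails because types on both sides prefer silence. Lemma \ref{lem:core} uses best responses to restrict the second moments of actions in a quadratic game, an idea found in \citet{BM}.

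In other settings the rules of communication matter a great deal. Private and public cheap talk lead to different outcomes \citep{FG,GP}. A planner facing Cournot duopolists prefers to inform only one of them \citep{EF}. Rich evidence can support a large set of equilibrium payoffs \citep{AKZ}. Mediation with evidence, studied by \citet{FK}, can strictly help the sender \citep{WZ}. Here the sender competes with her own audience, and none of these instruments changes the outcome.

Section \ref{sec:model} describes the model and Section \ref{sec:analysis} solves it. Section \ref{sec:price} turns to prices, Section \ref{sec:limits} to the counterexamples, and Section \ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{The Model}\label{sec:model}

\subsection{The trading stage}

Each of $N$ risk-neutral traders submits an order $x_j\in\R$ for an asset with return $V$. Supply is $Q$ and non-strategic demand is $H-KP$, where $Q$, $H$ and $K>0$ are known. With $X=\sum_jx_j$, the market clears at $P=(X+H-Q)/K$. Put
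\[
r=KV-H+Q,\qquad M=r-X=K(V-P).
\]
We call $M$ the \emph{margin}. Trader $j$ earns $x_jM/K$. The state $r$ has a distribution $F$ with closed support $\Omega$ and finite mean $\bar r$. Nothing else is assumed about $F$.

\subsection{Information-Acquisition Stage}

Nature shows $r$ to at most one trader, chosen independently of $r$. As in APV's leading specification, everyone observes who is chosen. We can therefore fix that trader $i$, the \emph{source}. Let $R$ be the set of other traders who take part in communication, and let $\ell=|R|\ge1$.\footnote{If $R$ is empty, or if nobody is informed, there is no communication. Equations \eqref{eq:br} and \eqref{eq:mean} then determine all trades.} The remaining traders, the \emph{outsiders}, observe nothing further. We consider three kinds of protocol. All maps and strategies are taken to be measurable.

\textbf{Direct protocols.} The source makes one move $g$ from an arbitrary set $G(r)$. Each $j\in R$ observes a signal that is a deterministic function of $(r,g)$. We require two options:
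\begin{itemize}[nosep]
\item \emph{silence}, a move $g^0$ available in every state, whose signals do not depend on $r$;
\item \emph{full revelation}, a move $g^1$ for each $r$, after which every $j\in R$ has a signal that cannot arise in any other state.
\end{itemize}
After full revelation a trader need not know what the others were told. Two subclasses are of special interest.

In a \emph{selective protocol}, $G$ is finite and independent of $r$. Each move has an audience $S(g)\subseteq R$, with $S(g^0)=\emptyset$ and $S(g^1)=R$. Trader $j$ observes a label $\tau_j(g)$, which tells her at least whether $j\in S(g)$, and she also observes $r$ if $j\in S(g)$. APV's game has $G=\{g^0,g^1\}$, with $R$ the set of out-neighbors of $i$. Their extension to bilateral revelation has $G=2^R$ and $\tau_j(S)=\one\{j\in S\}$. Other labels describe audiences that are known to their members, or to all of $R$. Several moves with the same audience describe cheap talk.

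In the \emph{interval protocol}, the source privately shows each $j\in R$ a closed interval, possibly unbounded, that contains $r$.

\textbf{Relay protocols.} Given a directed network, $R$ is the set of other traders that can be reached from $i$ along a directed path. The source moves first. Every trader who learns $r$ gets one later turn, and turns are taken one at a time according to a fixed rule. On her turn a trader shows $r$ to a subset of her out-neighbors. She chooses it from a fixed menu that contains the empty set and the full set. Traders who know $r$ observe the history of revelations. Any other member of $R$ observes only a label, possibly constant, that depends on this history. This class includes the relay game outlined by APV.

\textbf{Mediated protocols.} The source has three options. Silence ends communication, and what others observe does not depend on $r$. An announcement ends communication and shows $r$ to all members of $R$ in view of one another. The third option starts an arbitrary communication game among the source, the members of $R$ and a mediator. This game may involve many rounds, private messages, partial evidence and lotteries.

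\subsection{The Full Game}

Nature moves, the protocol is played, and all traders then submit orders simultaneously. Communication moves may be randomized. The \emph{outcome} of a strategy profile is the joint distribution of $(r,x_1,\dots,x_N)$. It determines the distribution of prices and profits.

\section{Analysis of the Model}\label{sec:analysis}

\subsection{Equilibrium behavior in trading subgames}

Let $\I_j$ be the information of trader $j$ when she trades. Her profit is strictly concave in her order, so she does not randomize. Her first-order condition is
\begin{equation}\label{eq:br}
x_j=\E[M\mid\I_j],
\end{equation}
and her conditional expected profit is then $x_j^2/K$. Taking expectations gives $\E x_j=\E M=\bar r-N\,\E M$, so
\begin{equation}\label{eq:mean}
\E x_j=\E M=\bar x\equiv\frac{\bar r}{N+1}\qquad\text{for every }j.
\end{equation}
In particular, every outsider trades $\bar x$. Define
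\[
Z=(N-\ell-1)\bar x,\qquad t=t(r)=\frac{r-Z}{\ell+2},\qquad \alpha=\frac{\ell}{\ell+4},\qquad y=\frac1\ell\sum_{j\in R}x_j .
\]
Then $\E t=\bar x$ and
\begin{equation}\label{eq:margin}
M=(\ell+2)t-x_i-\ell y .
\end{equation}

If the source and all of $R$ know the state and each other's trades, they all trade $t$. If instead the members of $R$ trade a constant $\bar y$ on average, the source trades
\[
s_{\bar y}=t+\tfrac{\ell}{2}(t-\bar y).
\]
As in APV's Lemma 1, the two profits are compared by
\begin{equation}\label{eq:compare}
s_{\bar y}^2-t^2=\tfrac{\ell(\ell+4)}{4}\,(t-\bar y)(t-\alpha\bar y).
\end{equation}
So full revelation is strictly better exactly when $t$ lies strictly between $\alpha\bar y$ and $\bar y$.

\subsection{Perfect Bayesian Equilibrium of the full game}

\begin{definition}
A Perfect Bayesian Equilibrium (PBE) consists of strategies with integrable trades, and beliefs about the state and the communication history, such that:
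\begin{enumerate}[label=(\alph*),nosep]
\item at each information set, beliefs are concentrated on feasible states and histories compatible with it, and on the equilibrium path they are the conditional distributions induced by the strategies;
\item every communication move is optimal, given the mover's beliefs and subsequent play;
\item \eqref{eq:br} holds at every trading information set.
\end{enumerate}
\end{definition}

Off-path beliefs are otherwise free. This makes the uniqueness result stronger, since it then also applies to every refinement.

\subsection{Equilibrium analysis of the full game}

We first describe the candidate outcome.

\begin{definition}\label{def:pair}
A pair $(\bar y,\theta)\in\R\times[0,1]$ generates an outcome as follows. The source \emph{reveals} if $t$ is strictly between $\alpha\bar y$ and $\bar y$. She reveals with probability $\theta$ if $t=\alpha\bar y$, and she \emph{conceals} otherwise. After revelation, she and all members of $R$ trade $t$. After concealment, each member of $R$ trades $\bar y$ and she trades $s_{\bar y}$. Outsiders trade $\bar x$. The pair is \emph{balanced} if $\E y=\bar x$ or, equivalently, if $\E[(t-\bar y)\one\{\text{conceal}\}]=0$.
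\end{definition}

\begin{lemma}\label{lem:pair}
There is a balanced pair with $\bar y$ in the convex hull of $t(\Omega)$. For every balanced pair, $\bar x$ lies weakly between $\alpha\bar y$ and $\bar y$. All balanced pairs generate the same outcome.
\end{lemma}

We call this the \emph{interval outcome}. The next lemma contains everything that the uniqueness proof needs to know about the source's options.

\begin{lemma}\label{lem:secure}
Consider a PBE of a direct, relay or mediated protocol. Let $y_0$ be the average trade of the members of $R$ after silence. Then, almost surely,
\begin{equation}\label{eq:secure}
\E[x_i^2\mid r]\ \ge\ \max\{s_{y_0}^2,\ t^2\}.
\end{equation}
\end{lemma}

The bound $t^2$ is not immediate. With private messages the source cannot prove that she told everyone, and with relaying she depends on the choices of others.

\begin{lemma}\label{lem:core}
Consider a PBE that satisfies \eqref{eq:secure} for some number $y_0$. Suppose that the protocol is selective or relay, or that all ex ante expected profits are finite. Then the PBE induces the interval outcome.
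\end{lemma}

The idea is clearest for a direct protocol. The source's trade is affine in $y$ and her profit is proportional to its square. By \eqref{eq:secure}, she never induces a value of $y$ strictly between $y_0$ and $t$. Hence $(y-y_0)(t-y)\le0$ in every state. On the other hand, each rival's forecast error $M-x_j$ is orthogonal to $x_j-y_0$. Summing over $R$ gives $\E[(y-y_0)(t-y)]\ge0$, with equality only if all members of $R$ trade alike. So they do trade alike, and their common trade is $y_0$ or $t$.

\begin{proposition}[equilibrium uniqueness and characterization]\label{prop:main}
Let $F$ be any distribution with a finite mean.
\begin{enumerate}[label=(\alph*)]
\item Every selective protocol and every relay protocol has a PBE, and all of its PBE induce the interval outcome.
\item In every direct or mediated protocol, any PBE with finite ex ante expected profits induces the interval outcome. If $F$ has finite variance, the interval protocol has such a PBE.
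\item For a balanced pair $(\bar y,\theta)$, put
\[
b=Z+(\ell+2)\bar y,\qquad a=\frac{4Z+\ell b}{\ell+4}.
\]
If $r$ is strictly between $a$ and $b$, the source and all members of $R$ trade $(r-Z)/(\ell+2)$. If $r$ is outside the closed interval with these endpoints, each member of $R$ trades $\bar y$ and the source trades $(r-Z-\ell\bar y)/2$. Moreover, $b=\E[r\mid\text{conceal}]$ whenever concealment has positive probability.
\end{enumerate}
\end{proposition}

With $G=\{g^0,g^1\}$ and APV's assumptions on $F$, parts (a) and (c) give the equilibrium of their Proposition 3. The first corollary answers their two questions in terms of who is told.

\begin{corollary}\label{cor:audience}
Suppose that $F$ has no atoms. In any PBE of a selective or relay protocol, almost surely, all members of $R$ are shown $r$ if it lies between $a$ and $b$, and none is shown $r$ otherwise.
\end{corollary}

Thus no intermediate audience is used, and a relay that starts does not stop until everyone reachable has been told. General priors also allow two polar cases that APV's assumptions exclude.

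\begin{corollary}\label{cor:polar}
Consider the interval outcome. If $\bar r=0$, the members of $R$ trade $0$ almost surely. If $\bar r>0$, then:
\begin{enumerate}[label=(\alph*),nosep]
\item they trade $\bar x$ almost surely, as they would without communication, if and only if $\Pr(\alpha\bar x<t<\bar x)=0$;
\item they trade $t$ almost surely, as they would under full information, if and only if $\Omega$ is bounded and $\min t(\Omega)\ge\alpha\max t(\Omega)$.
\end{enumerate}
The case $\bar r<0$ is the mirror image.
\end{corollary}

\begin{example}
Let the network be a directed cycle. Without relaying, $\ell=1$. With relaying, $\ell=N-1$, $Z=0$ and $a=\frac{N-1}{N+3}\,b$, which is APV's solution for the complete network. The same is true of every strongly connected network. If $\Omega=[r_1,r_2]$ with $r_1>0$, relaying leads to full revelation exactly when $r_1/r_2\ge(N-1)/(N+3)$.
\end{example}

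\section{Informational efficiency}\label{sec:price}

APV's Proposition 6 shows that, in their game, the price may fail to identify the state. They argue informally that this survives selective revelation. Proposition \ref{prop:main} shows that the whole price function survives.

\begin{proposition}\label{prop:price}
Suppose that $F$ has an everywhere positive density and that $\bar r>0$. In every equilibrium covered by Proposition \ref{prop:main}, the price is almost surely equal to $(X+H-Q)/K$, where
\[
X=Z+\begin{cases}(\ell+1)t&\text{if }a<r<b,\\[2pt] \tfrac12\big((\ell+2)t+\ell\bar y\big)&\text{otherwise.}\end{cases}
\]
Each value of $X-Z$ strictly between $(\ell+1)\alpha\bar y$ and $(\ell+3)\alpha\bar y$ arises from exactly two states, one below $a$ and one in $(a,b)$.
\end{proposition}

So none of these richer forms of communication makes the price fully revealing.

\section{Limits of uniqueness}\label{sec:limits}

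One would like the interval outcome to be the only outcome under every protocol and every information structure. The next result shows that four of our hypotheses cannot simply be dropped.

\begin{proposition}\label{prop:limits}
In parts (a)--(c), $F$ has an everywhere positive density and a positive mean.
\begin{enumerate}[label=(\alph*)]
\item \emph{Limited capacity.} Suppose that $N=3$ and that the source can show $r$ privately to either rival, but not to both. For every such $F$, there are at least two PBE outcomes.
\item \emph{Hidden source.} Suppose that a trader who is not shown $r$ does not learn who the source is. For some such $F$, there are at least two PBE outcomes, even with all-or-none revelation on a network of two disjoint links.
\item \emph{Hidden relaying.} Suppose that each trader observes only who showed $r$ to her, and her own moves. There is a network with $N=6$ that has, for every such $F$, a PBE whose outcome is not the interval outcome.
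\item \emph{Heavy tails.} For every $\nu\in[1,2)$, there are a prior, a direct protocol and a PBE such that $r$ and all trades have finite moments of order $\nu$, but the outcome is not the interval outcome.
\end{enumerate}
\end{proposition}

In part (a), a trader who expects to be told bad news reads silence as good news and trades more. This makes her the better one to tell, so favoritism sustains itself. Part (b) introduces uncertainty about who holds evidence, in the spirit of \citet{Dye}. Part (d) shows that the exponent $2$ in Proposition \ref{prop:main}(b) is optimal, since ex ante profits are proportional to $\E x_j^2$. Part (c), unlike the others, depends on the freedom to choose off-path beliefs.

\section{Conclusion}\label{sec:conclusion}

A trader who can secure both the profit from silence and the profit from full revelation gains nothing, in equilibrium, from any finer instrument. APV's revelation interval is therefore a prediction about a large class of communication games, with the number of reachable traders taking the place of the out-degree.

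Two points remain unsettled. We prove existence for selective, relay and interval protocols, but not for every direct or mediated protocol. We also do not know whether a consistency requirement on off-path beliefs restores the interval outcome under hidden relaying. By Lemma \ref{lem:core}, for equilibria with finite expected profits it would be enough to show that the source can still secure $t^2/K$.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
For any pair, $y$ lies weakly between $\alpha\bar y$ and $\bar y$. For a balanced pair, so does $\bar x=\E y$. Hence $\bar y$ has the sign of $\bar x$. If $\bar x=0$, the balanced pairs are those with $\bar y=0$, and all claims follow. Changing the signs of the state and of all trades reduces $\bar x<0$ to $\bar x>0$, which we now assume.

\emph{Existence.} For $c\ge0$, let
\[
\psi^-(c)=\E(t-c)^+-\E[(c-t)\one\{t\le\alpha c\}],
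\]
and define $\psi^+(c)$ in the same way with $t<\alpha c$. Under the pair $(c,\theta)$,
\[
\bar x-\E y=\theta\psi^+(c)+(1-\theta)\psi^-(c).
\]
Since $\alpha c\le y\le c$, we have $\psi^-(c)>0$ for $c<\bar x$, and $\psi^-(\bar x/\alpha)\le0$. By dominated convergence, $\psi^-$ is right-continuous and its left limit at $c>0$ is $\psi^+(c)$. Therefore $\bar y=\min\{c\ge0:\psi^-(c)\le0\}$ exists, $\bar y\ge\bar x$, and $\psi^-(\bar y)\le0\le\psi^+(\bar y)$. So $(\bar y,\theta)$ is balanced for some $\theta$.

If $t(\Omega)$ is bounded above, then $\psi^-\le0$ at its maximum, so $\bar y$ does not exceed that maximum. Since also $\bar y\ge\E t$, it lies in the convex hull of $t(\Omega)$. The same is clear if $t(\Omega)$ is unbounded above.

\emph{Uniqueness.} Take balanced pairs $(c,\theta)$ and $(c',\theta')$ with $0<c\le c'$. If $c=c'$, then either $\theta=\theta'$ or $\Pr(t=\alpha c)=0$, and the outcomes agree. Let $c<c'$, and let $\xi$ and $\xi'$ denote $\E[t-y\mid t]$ under the two pairs.
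\begin{itemize}[nosep]
\item If $t>c$, then $\xi'\le(t-c')^+<t-c=\xi$.
\item If $\alpha c<t\le c$, then $\xi'\le0=\xi$.
\item If $t\le\alpha c$, then $\xi'=t-c'<t-c\le\xi$.
\end{itemize}
Both $\xi$ and $\xi'$ have mean zero, so $\xi=\xi'$ almost surely. Thus only the second case has positive probability, and $\xi=\xi'=0$. Given $t$, the variable $t-y$ is either $0$ or one other fixed number. Hence $y=t$ almost surely under both pairs, and the outcomes again agree.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:secure}]
By \eqref{eq:br}, the source's equilibrium profit in state $r$ is $\E[x_i^2\mid r]/K$. After silence the members of $R$ trade amounts that do not depend on $r$, and she earns $s_{y_0}^2/K$. It remains to prove the bound $t^2$. Fix $r$.

\emph{Direct protocols.} The source knows every signal, so her trade after any move $g$ equals the margin: $x_i(r,g)=M(r,g)$. Her equilibrium moves maximize $|x_i(r,g)|$ over $G(r)$. Call the maximum $c$, so that $\E[x_i^2\mid r]=c^2$. After $g^1$, each $j\in R$ knows the state. Whatever she believes about the move, \eqref{eq:br} makes $x_j$ an average of numbers $M(r,g)$ with $g\in G(r)$. So $|x_j|\le c$. Applying \eqref{eq:margin} at $g^1$,
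\[
(\ell+2)|t|=\Big|2x_i+\sum_{j\in R}x_j\Big|\le(\ell+2)c .
\]

\emph{Mediated protocols.} After the announcement, the source and all members of $R$ know the margin and trade it. By \eqref{eq:margin} it equals $t$.

\emph{Relay protocols.} At a terminal history, each informed trader knows the state and the history, and hence all trades. She therefore trades $M$ and earns $M^2/K$, exactly as the source does. Let $W(h)$ be the source's expected profit from history $h$ onward. The trader who moves at $h$ is informed and observes $h$, and her profit equals the source's at every terminal history that follows. So $W(h)$ is the maximum of $W$ over the immediate successors of $h$. By backward induction, the source's equilibrium profit is the maximum of $M^2/K$ over terminal histories. When every mover tells all of her out-neighbors, all of $R$ is informed and $M=t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
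Write $s=s_{y_0}$. For $j\in R$, put $D_j=(x_j-y_0)(M-x_j)$.

\emph{Step 1: $\E[D_j\mid r]$ is integrable and has mean zero.} Suppose that ex ante profits are finite. Then all trades are square integrable. By \eqref{eq:secure} so is $t$, and hence so is $M$. The claim follows from \eqref{eq:br}.

Suppose instead that the protocol is selective or relay. Given $r$ there are finitely many histories, so expectations conditional on $r$ are finite sums. Let $U_j$ be the event that $j$ is not shown $r$. On $U_j$ her trade takes finitely many values. So $D_j\one_{U_j}$ is integrable, and it has mean zero by \eqref{eq:br}. Outside $U_j$ her information includes $r$, so \eqref{eq:br} gives $\E[D_j\one_{U_j^c}\mid r]=0$. This proves the claim. In both cases, all second moments conditional on $r$ are finite almost surely.

\emph{Step 2: an identity.} Let $\hat y=\E[y\mid\I_i]$. From \eqref{eq:br} and \eqref{eq:margin},
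\[
x_i=t+\tfrac\ell2(t-\hat y),\qquad M=x_i-\ell(y-\hat y).
\]
It follows that
\[
\hat y-y_0=-\tfrac2\ell(x_i-s),\qquad x_i-\hat y=\tfrac{\ell+2}{\ell}(x_i-t),\qquad M-y=x_i-\hat y-(\ell+1)(y-\hat y).
\]
Expanding the products $D_j$ gives
\[
\frac1\ell\sum_{j\in R}D_j=(y-y_0)(M-y)-\frac1\ell\sum_{j\in R}(x_j-y)^2 .
\]
We condition first on $\I_i$, which removes the terms linear in $y-\hat y$, and then on $r$. The result is
\begin{equation}\label{eq:identity}
\begin{split}
-\frac1\ell\sum_{j\in R}\E[D_j\mid r]={}&\frac{2(\ell+2)}{\ell^2}\,\E[(x_i-s)(x_i-t)\mid r]\\
&+(\ell+1)\,\E[(y-\hat y)^2\mid r]+\frac1\ell\sum_{j\in R}\E[(x_j-y)^2\mid r].
\end{split}
\end{equation}

\emph{Step 3: every term on the right vanishes.} Put $c=\E[x_i^2\mid r]^{1/2}$ and $\mu=\E[x_i\mid r]$. Let $\epsilon=1$ if $s+t\ge0$, and $\epsilon=-1$ otherwise. Then
\begin{equation}\label{eq:split}
\E[(x_i-s)(x_i-t)\mid r]=(c-\epsilon s)(c-\epsilon t)+|s+t|\,(c-\epsilon\mu).
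\end{equation}
The first summand is nonnegative by \eqref{eq:secure}, and the second because $|\mu|\le c$. So every term on the right of \eqref{eq:identity} is nonnegative. By Step 1 their sum has mean zero, and hence each vanishes almost surely. In particular, $x_j=y=\hat y$ for all $j\in R$, and
\begin{equation}\label{eq:common}
M=x_i=t+\tfrac\ell2(t-y).
\end{equation}

\emph{Step 4: states with $t\ne\alpha y_0$.} Here $s+t=\frac{\ell+4}{2}(t-\alpha y_0)\ne0$. Since both summands in \eqref{eq:split} vanish, $\mu=\epsilon c$ and $\epsilon c\in\{s,t\}$. The first equality says that $x_i$ has zero variance given $r$, so $x_i=\epsilon c$. By \eqref{eq:secure}, $x_i$ is whichever of $s$ and $t$ has the larger absolute value. By \eqref{eq:compare} and \eqref{eq:common}, $y=t$ if $t$ is strictly between $\alpha y_0$ and $y_0$, and $y=y_0$ otherwise.

\emph{Step 5: the state with $t=\alpha y_0$.} Let $\phi(z)=\operatorname{sgn}(\alpha y_0-z)\,\one\{z\ne y_0\}$. For any $j\in R$, \eqref{eq:br} gives $\E[(M-x_j)\phi(x_j)]=0$. By \eqref{eq:common}, this means $\E[(t-y)\phi(y)]=0$. By Step 4, the integrand is zero when $t\ne\alpha y_0$. When $t=\alpha y_0$, it equals $|t-y|\,\one\{y\ne y_0\}$. Hence $y\in\{t,y_0\}$ almost surely in this state too.

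The outcome is thus generated by a pair $(y_0,\theta)$. This pair is balanced by \eqref{eq:mean}, and Lemma \ref{lem:pair} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The uniqueness statements follow from Lemmas \ref{lem:secure} and \ref{lem:core}. Part (c) restates Definition \ref{def:pair} in terms of $r=Z+(\ell+2)t$. It remains to construct equilibria.

Fix a balanced pair with $\bar y$ in the convex hull of $t(\Omega)$, and put $v=(\ell+2)(t-\bar y)$. Then $t=\bar y+v/(\ell+2)$ and $s_{\bar y}=\bar y+v/2$. The source's first-order condition, when she knows the others' trades, becomes
\begin{equation}\label{eq:foc}
2(x_i-\bar y)+\sum_{j\in R}(x_j-\bar y)=v .
\end{equation}
In each construction, the source chooses between full revelation and silence as in Definition \ref{def:pair}. Every history will give her a trade between $t$ and $s_{\bar y}$, with these endpoints attained by full revelation and by silence. Her choice is then optimal, by \eqref{eq:compare} and the convexity of $x\mapsto x^2$. Outsiders trade $\bar x$, which is optimal because balance gives $\E M=\bar x$.

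In selective and relay protocols, any member of $R$ who is not shown $r$ trades $\bar y$. At each history, $M-\bar y$ will be a multiple of $v$, with a coefficient that does not depend on $r$. On the equilibrium path such a trader infers concealment, and $\E[v\mid\text{conceal}]=0$ by balance. Off the path, let her believe in one fixed history compatible with her label, and in a distribution on $\Omega$ under which $\E v=0$. Such a distribution exists by the choice of $\bar y$. In both cases \eqref{eq:br} holds.

\emph{Selective protocols.} For $\kappa\in[0,\frac12]^G$ and $j\in S(g)$, let
\[
d_j(g)=\min\{\kappa(g'):\tau_j(g')=\tau_j(g)\}.
\]
The map that sends $\kappa$ to $\big(\max\{0,\tfrac12(1-\sum_{j\in S(g)}d_j(g))\}\big)_{g\in G}$ is continuous from $[0,\frac12]^G$ to itself. By Brouwer's theorem it has a fixed point $\kappa$.

Note that $0\le d_j(g)\le\kappa(g)$. If $\kappa(g)=0$, then every $d_j(g)$ is zero and the map returns $\frac12$, a contradiction. Therefore
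\begin{equation}\label{eq:kappa}
2\kappa(g)+\sum_{j\in S(g)}d_j(g)=1\qquad\text{for all }g .
\end{equation}
This implies $\kappa(g)\ge1/(\ell+2)$ for all $g$, and hence $d_j(g)\ge1/(\ell+2)$. Applying \eqref{eq:kappa} to $g^1$ and $g^0$ gives $\kappa(g^1)=d_j(g^1)=1/(\ell+2)$ and $\kappa(g^0)=\frac12$.

After move $g$, let the source trade $\bar y+\kappa(g)v$, and let each $j\in S(g)$ trade $\bar y+d_j(g)v$. By \eqref{eq:kappa}, condition \eqref{eq:foc} holds, and the source's trade lies between $t$ and $s_{\bar y}$. Let $j\in S(g)$ believe in a move that attains the minimum defining $d_j(g)$. When her label is $\tau_j(g^1)$, take that move to be $g^1$. These beliefs agree with Bayes' rule and give \eqref{eq:br}.

\emph{Relay protocols.} At a terminal history where $k$ members of $R$ are informed, let every informed trader trade $\bar y+v/(k+2)$. This satisfies \eqref{eq:foc} and equals the margin. It lies between $t$ and $s_{\bar y}$. Choose the moves of traders other than the source by backward induction, breaking ties in favor of telling all out-neighbors. Whenever $t^2\ge s_{\bar y}^2$, informing all of $R$ maximizes the common profit of the informed traders over all terminal histories. So, if the source tells all of her out-neighbors in such a state, every later mover does the same. The prescribed outcome results.

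\emph{The interval protocol.} Silence shows $\R$ to everyone, and full revelation shows $\{r\}$ to everyone. A trader who is shown $I$ trades the point $y(I)$ nearest to $\bar y$ in the convex hull of $t(I\cap\Omega)$, which is closed. Thus $y(\R)=\bar y$ and $y(\{r\})=t$. Since $r\in I$, the point $y(I)$ always lies between $t$ and $\bar y$. The source's best response therefore lies between $t$ and $s_{\bar y}$.

On the path, \eqref{eq:br} holds as before. Off the path, let the trader believe that $r$ has a distribution on $I\cap\Omega$ with $\E t=y(I)$, and that all other members of $R$ were shown $\{r\}$. Then $M=(3t-y(I))/2$, whose mean is $y(I)$. Equilibrium trades grow at most linearly in $r$, so profits are finite when $F$ has finite variance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:audience}]
The endpoints $a$ and $b$ have probability zero. Between them, each $j\in R$ trades $t$ almost surely. If she is not shown $r$, her trade belongs to a finite set, and $t$ lies in that set with probability zero. Outside the interval, $x_j=\bar y$ and $M=s_{\bar y}(r)$ almost surely. If $j$ is shown such an $r$, then \eqref{eq:br} requires $\bar y=s_{\bar y}(r)$, which holds only at $r=b$.
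\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polar}]
The case $\bar r=0$ follows from Lemma \ref{lem:pair}. Let $\bar r>0$.

(a) If the stated probability is zero, the pair $(\bar x,0)$ is balanced and gives $y=\bar x$. Conversely, suppose that $y=\bar x$ almost surely under a balanced pair. If $\bar y=\bar x$, then $y=t\ne\bar x$ whenever $\alpha\bar x<t<\bar x$, so this event is null. If $\bar y\ne\bar x$, then $t=y=\bar x$ almost surely, and the event is again null.

(b) If the stated condition holds, the pair $(\max t(\Omega),1)$ is balanced and gives $y=t$. Conversely, $y=t$ almost surely implies $t(\Omega)\subseteq[\alpha\bar y,\bar y]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:price}]
The formula follows from $X=Z+x_i+\ell y$ and Proposition \ref{prop:main}(c). On each of the regions $r<a$, $a<r<b$ and $r\ge b$, the quantity $X-Z$ is strictly increasing in $r$. Its ranges on these regions are
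\[
\big(-\infty,(\ell+3)\alpha\bar y\big),\qquad\big((\ell+1)\alpha\bar y,(\ell+1)\bar y\big),\qquad\big[(\ell+1)\bar y,\infty\big).
\]
At $r=a$ it equals $(\ell+3)\alpha\bar y$. The claim follows because $\bar y>0$ and $(\ell+3)\alpha<\ell+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
(a) Call the rivals $1$ and $2$. Take the interval outcome for $R=\{1\}$, in which $\bar y\ge\bar x>0$ and trader $2$ trades $\bar x$. We check that it remains an equilibrium when the source may tell $2$ instead. A rival who is shown $r$ knows the history and trades the margin. The margins after silence, after telling $1$ and after telling $2$ are
\[
m_0=\frac{r-\bar x-\bar y}{2},\qquad m_1=\frac{r-\bar x}{3},\qquad m_2=\frac{r-\bar y}{3}.
\]
If $m_2\ge0$, then $m_1\ge m_2$. If $m_2<0$, then $m_0=(3m_2-\bar x)/2<m_2$. So telling $2$ is never a profitable deviation. In this PBE the trade of $2$ is constant and that of $1$ is not. Exchanging their roles gives a different outcome.

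(b) Let $N=4$, with reciprocal links $\{1,2\}$ and $\{3,4\}$. Each trader is the source with probability $1/4$. When uninformed, let traders $1,2$ trade $p$ and traders $3,4$ trade $q$. For a source in $\{1,2\}$, the margin is $(r-p-2q)/2$ after concealment and $(r-2q)/3$ after revelation. For a source in $\{3,4\}$, exchange $p$ and $q$.

First let $r$ equal $133$ or $347$ with equal probability, and take $(p,q)=(53,50)$. The margins are as follows, with the source's strictly preferred option in bold.
\begin{center}
\begin{tabular}{ccccc}
\toprule
&\multicolumn{2}{c}{source in $\{1,2\}$}&\multicolumn{2}{c}{source in $\{3,4\}$}\\
$r$&conceal&reveal&conceal&reveal\\
\midrule
$133$&$-10$&$\mathbf{11}$&$\mathbf{-11.5}$&$9$\\
$347$&$\mathbf{97}$&$247/3$&$\mathbf{95.5}$&$241/3$\\
\bottomrule
\end{tabular}
\end{center}
When uninformed, traders $1$ and $3$ expect the margins
\[
\frac{97+2(-11.5)+2(95.5)}{5}=53,\qquad\frac{-11.5+95.5+2(11)+2(97)}{6}=50,
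\]
respectively. So this profile is a PBE.

Now add independent $\mathcal N(0,\eta^2)$ noise to $r$. Let $\Psi_\eta(p,q)\in\R^2$ have coordinates $\E[(M-x_j)\one\{j\text{ uninformed}\}]$ for $j=1,3$, with sources choosing optimally. For $\eta>0$ this map is continuous, and its zeros give equilibria. Take a small closed disc around $(53,50)$ on which $p>q$ and the preferences in the table remain strict. As $\eta\to0$, the map $\Psi_\eta$ converges uniformly on this disc to an affine map that vanishes at $(53,50)$. Its linear part is
\[
L(p,q)=-\Big(\frac{19p+6q}{16},\ \frac{9p+31q}{24}\Big),
\]
which is invertible. For small $\eta$, the map $w\mapsto w-L^{-1}\Psi_\eta(w)$ sends the disc into itself. By Brouwer's theorem, $\Psi_\eta$ has a zero with $p>q$. Exchanging the two links gives a second PBE with a different outcome.

(c) The source is linked to traders $1$ and $2$, and each of these is linked to traders $3$, $4$ and $5$. There are no other links. Take the interval outcome for $R=\{1,2\}$, with its value $\bar y$ and with $t=(r-3\bar x)/4$. The source reveals to both or to neither as in that outcome, and trades her best response.

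Traders $1$ and $2$ never relay. Each trades $t$ if shown $r$ and $\bar y$ otherwise. When shown $r$, she believes that the other was also shown $r$ and does not relay. Each of $3,4,5$ trades $\bar x$, unless both $1$ and $2$ show her $r$, in which case she trades $z=(t+\bar x)/2$.

Relaying by one trader changes no trade, so traders $1$ and $2$ behave optimally. If the source tells only one of them, her trade lies between $t$ and $s_{\bar y}$, so she too behaves optimally. Traders who are not shown $r$ satisfy \eqref{eq:br} by balance.

It remains to give beliefs to a trader in $\{3,4,5\}$ who is shown $r$. Let her believe that the source told both $1$ and $2$. If she hears from both, she believes that the other two members of $\{3,4,5\}$ heard nothing. She then expects the margin $r-3t-2\bar x-z=z$. If she hears from only one, she believes that the other two heard from both. She then expects $r-3t-2z-\bar x=\bar x$. So \eqref{eq:br} holds, and we have a PBE.

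On its path, traders $3,4,5$ trade a constant. In the interval outcome for $R=\{1,\dots,5\}$ they do not.

(d) Choose $\ell\ge3$ with $\ell^\nu<(\ell-1)^2$, and let $N=\ell+1$. Index the states by $(\epsilon,n)\in\{-1,1\}\times\{0,1,2,\dots\}$, with probabilities proportional to $(\ell-1)^{-2n}$. Put $m_{\epsilon,n}=\epsilon(-\ell)^n$ and
\[
r_{\epsilon,0}=(2-\ell^{-1})\,m_{\epsilon,0},\qquad r_{\epsilon,n}=(2-\ell^{-2})\,m_{\epsilon,n}\quad(n\ge1).
\]
These values are distinct, $\E|r|^\nu<\infty$, and $\bar r=0$. In the interval outcome, the members of $R$ therefore trade $0$.

In state $(\epsilon,n)$ the source may stay silent, announce $r$ to all, or single out one $j\in R$. In the last case, $j$ sees the label $(\epsilon,n)$. The others see the label $(\epsilon,n-1)$ if $n\ge1$, and observe silence if $n=0$. Let the source always single out a uniformly chosen trader. Let a member of $R$ trade $-m_{\epsilon,n}/\ell$ on seeing the label $(\epsilon,n)$, trade $0$ on observing silence, and trade $t$ after an announcement.

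On the path, the total trade of $R$ is $-m_{\epsilon,0}/\ell$ if $n=0$, and $-m_{\epsilon,n}/\ell^2$ if $n\ge1$. So the source's trade, which equals the margin, is $m_{\epsilon,n}$. It exceeds both $|r|/2$ and $|t|$ in absolute value, so her strategy is optimal.

A trader who sees the label $(\epsilon,n)$ assigns odds $(\ell-1):1$ to the states $(\epsilon,n)$ and $(\epsilon,n+1)$. She expects the margin
\[
\frac{(\ell-1)m_{\epsilon,n}-\ell m_{\epsilon,n}}{\ell}=-\frac{m_{\epsilon,n}}{\ell}.
\]
A trader who observes silence expects the margin $0$, by symmetry. So this is a PBE. All trades are bounded by $|r|$ in absolute value, and the members of $R$ do not trade $0$ almost surely.
\end{proof}

\end{document}
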